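\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ME}{\mathcal{ME}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Scattering Conjecture for NLS with a Potential]{On the Scattering Conjecture for a Nonlinear Schr\"odinger Equation with a Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong conjectured that solutions of the 3d cubic focusing equation
$$i\partial_tu+\Delta u-Vu+|u|^2u=0$$
scatter below the ground state whenever $V$ is short-range with a small negative part, and proved this for repulsive $V$. We show that the conjecture is false: for a smooth compactly supported potential, it fails on an open set of data. We then prove it when $V$ is the sum of a repulsive potential and any short-range potential between $0$ and $|x|^{-2}$. Finally, we find a Morawetz estimate for nonnegative radial potentials of any size and shape. It gives scattering for all $H^1$ data in the defocusing case, and for radial data below a bound independent of $V$ in the focusing case.
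\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}
This paper concerns the long time behavior of solutions $u:\R\times\R^3\to\mathbb{C}$ of
\begin{equation}\tag{$\textup{NLS}_V$}
i\partial_tu+\Delta u-Vu+|u|^2u=0,\quad u(0)=u_0\in H^1.
\end{equation}
Let $\mathcal{K}_0$ be the closure of the bounded compactly supported functions in the norm $\|V\|_{\mathcal K}=\sup_x\int|V(y)||x-y|^{-1}dy$, and let $V_-=\min(V,0)$. As in Hong \cite{H}, the potential is real-valued and satisfies
\begin{equation}\label{V}
V\in\mathcal{K}_0\cap L^{3/2},\qquad\|V_-\|_{\mathcal K}<4\pi.
\end{equation}
Then $\cH=-\Delta+V$ is positive and has no eigenvalues. The mass and the energy
$$M[u]=\|u\|_{L^2}^2,\qquad E[u]=\tfrac12\|\cH^{1/2}u\|_{L^2}^2-\tfrac14\|u\|_{L^4}^4$$
are conserved. A global solution \textit{scatters} if $e^{it\cH}u(t)$ converges in $H^1$ as $t\to\pm\infty$.

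The ground state threshold is determined by the sharp Gagliardo-Nirenberg constant:
$$c_{GN}(V)=\sup_{u\neq0}\frac{\|u\|_{L^4}^4}{\|u\|_{L^2}\|\cH^{1/2}u\|_{L^2}^3},\qquad\alpha=\frac{4}{3c_{GN}(V)},\qquad\ME=\frac{\alpha^2}{6}.$$
In \cite{H}, $\alpha$ and $\ME$ are defined through ground states, and these formulas are derived in \S4.1 there. For $V\geq0$, the three numbers are the same as for $V=0$. Solutions with
\begin{equation}\label{below}
M[u_0]E[u_0]<\ME,\qquad\|u_0\|_{L^2}\|\cH^{1/2}u_0\|_{L^2}<\alpha
\end{equation}
are global \cite[Theorem 1.3]{H}. When $V=0$ they scatter, by Holmer-Roudenko \cite{HR} and Duyckaerts-Holmer-Roudenko \cite{DHR}.

\begin{conjecture}[Scattering, {\cite[Conjecture 1.5]{H}}]\label{conj}
Assume \eqref{V}. If $u_0$ satisfies \eqref{below}, then the solution of $(\textup{NLS}_V)$ has finite $S(\dot H^{1/2})$ norm and scatters.
\end{conjecture}

The main theorem of \cite{H} confirms this when $V\geq0$, $x\cdot\nabla V\leq0$ and $x\cdot\nabla V\in L^{3/2}$. It has been extended to other powers by Hamano-Ikeda \cite{HI} and Dinh \cite{D}, and to solutions at the threshold by Miao-Murphy-Zheng \cite{MMZ}. These extensions keep the condition $x\cdot\nabla V\leq0$. To our knowledge, the conjecture has remained open without it, as has the question raised in \cite{H} of whether repulsiveness is necessary for large data scattering.

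\subsection{Failure of the scattering conjecture}
Our first theorem disproves the conjecture. Put
$$\gamma=\min_{\kappa>0}\kappa^2\coth^4\kappa,\qquad\vartheta_*=\frac{8}{3\gamma}.$$
We show in Lemma \ref{lem:gamma} that $\vartheta_*<1$. Numerically, $\vartheta_*\approx0.905$.

\begin{theorem}[Non-scattering below the ground state]\label{thm:false}
For every $\vartheta\in(\vartheta_*,1)$, there exist a radial $V\in C_c^\infty(\R^3)$ satisfying \eqref{V} and a nonempty open set $\mathcal U\subset H^1$ such that for all $u_0\in\mathcal U$,
$$M[u_0]E[u_0]<\vartheta\,\ME,\qquad\|u_0\|_{L^2}\|\cH^{1/2}u_0\|_{L^2}<\alpha,\qquad\inf_{t\in\R}\|u(t)\|_{L^4}>0.$$
None of these solutions scatters, and one of them is a standing wave.
\end{theorem}

The potential is a thin, nearly resonant well surrounded by a high barrier. Stable standing waves are known for the Dirichlet problem in a ball \cite{FM}. The role of the well is to place such a wave below the threshold, and to make both quantities computable. To keep nearby solutions from dispersing, we use convexity of the least action in the frequency, an idea of Shatah \cite{Sh}.

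\begin{remark}
Standing waves $e^{i\omega t}\phi$ with $\omega\geq0$ cannot give a ratio $\vartheta$ below $27/32\approx0.844$. Indeed, let $\|\phi\|_{L^2}\|\cH^{1/2}\phi\|_{L^2}=y\alpha$ with $0<y<1$. Then $\|\cH^{1/2}\phi\|_{L^2}^2\leq\|\phi\|_{L^4}^4\leq\frac43y\|\cH^{1/2}\phi\|_{L^2}^2$. Hence $y\geq\frac34$ and $M[\phi]E[\phi]\geq(3y^2-2y^3)\ME\geq\frac{27}{32}\ME$.
\end{remark}

\subsection{Scattering without the repulsive condition}
Although some extra hypothesis is needed, repulsiveness is not. We call $V$ \textit{repulsive} if $V\geq0$ and $r\mapsto V(r\theta)$ is nonincreasing for almost every $\theta\in S^2$.

\begin{theorem}[Scattering up to the sharp threshold]\label{thm:sharp}
Suppose that $V=V_1+V_2$ satisfies \eqref{V}, where $V_1$ is repulsive and
$$0\leq V_2(x)\leq|x|^{-2}.$$
Then Conjecture \ref{conj} holds for $V$.
\end{theorem}

The case $V_2=0$ contains \cite[Theorem 1.7]{H}. No symmetry is assumed, and no derivative of $V$ appears. For continuous $V\geq0$, the hypothesis says that $V(x)\leq V(\lambda x)+|x|^{-2}$ for $0<\lambda<1$, as one sees by taking $V_1(x)=\min_{0\leq\lambda\leq1}V(\lambda x)$. Near the threshold the usual virial term degenerates, but the energy constraint forces $\int V_2|u|^2$ to vanish to twice the order. This is what makes the proof work.

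For radial potentials, we can allow barriers of arbitrary height and number. Here we also treat the defocusing equation
\begin{equation}\label{defoc}
i\partial_tu+\Delta u-Vu-|u|^2u=0,\quad u(0)=u_0\in H^1,
\end{equation}
whose energy is $E_d[u]=\frac12\|\cH^{1/2}u\|_{L^2}^2+\frac14\|u\|_{L^4}^4$.

\begin{theorem}[Scattering, when $V$ is radial]\label{thm:radial}
Suppose that $V$ satisfies \eqref{V}.\\
$(i)$ Let $V=V_1+V_2$, where $V_1$ is repulsive and $V_2\geq0$ is radial. Then every solution of \eqref{defoc} scatters, and
\begin{equation}\label{LS}
\int_\R\int_{\R^3}\frac{|u|^4}{|x|}\,dx\,dt\leq2e^{\|V_2\|_{\mathcal K}/2\pi}\big(2M[u_0]E_d[u_0]\big)^{1/2}.
\end{equation}
$(ii)$ Let $V\geq0$ be radial. If $u_0$ is radial and $\|u_0\|_{L^2}\|\cH^{1/2}u_0\|_{L^2}\leq\frac25$, then the solution of $(\textup{NLS}_V)$ is global and scatters.
\end{theorem}

For \eqref{defoc}, scattering was known when $(x\cdot\nabla V)_+$ is small \cite[Theorem B.1]{H}, and for certain sums of repulsive potentials whose trapped trajectories lie on a line (Lafontaine \cite{L}). For general trapping potentials, the results we know of for related equations either add a damping term \cite{LSh} or leave a possible localized component \cite{SS,T2}. Theorem \ref{thm:radial} allows stable trapping of any strength. In $(ii)$, the point is that the bound does not depend on $V$, whereas the bound given by small data theory depends on the Strichartz constants of $\cH$.

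The proof replaces the vector field $\partial_r$ of Lin-Strauss \cite{LS} by $\psi^{-2}\partial_r$, where $\psi''=V_2\psi$ and $\psi(\infty)=1$. The radial linear terms of the virial identity, including the one containing $V_2'$, then add up to a perfect square. Related devices are the Darboux factorization in virial arguments \cite{KMM}, and Carleman weights built from a Riccati equation in resolvent estimates \cite{Sp}.

\begin{remark}
We do not decide Conjecture \ref{conj} for all $V\geq0$, even in the radial case. The negative part is essential to our counterexample, and the constant $\frac25$ is far below $\alpha\approx32.7$. Scattering for \eqref{defoc} with a general nonradial $V\geq0$ also remains open.
\end{remark}

\subsection{Organization of the paper}
In \S2, we state the results quoted from \cite{H} and prove a scattering criterion. In \S3, we construct the counterexample (Theorem \ref{thm:false}). In \S4, we derive the virial identity, which we apply in \S5 to prove Theorem \ref{thm:sharp} and in \S6 to prove Theorem \ref{thm:radial}. Appendix A justifies the use of smooth potentials and solutions.

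\subsection{Notations}
We write $x=r\theta$ with $\theta\in S^2$, and $\iint$ for integration over $(0,\infty)\times S^2$ against $dr\,d\theta$. We set $\sigma=1$ for $(\textup{NLS}_V)$ and $\sigma=-1$ for \eqref{defoc}. The $S(\dot H^{1/2})$ norm is the larger of the $L_t^\infty L_x^3$ and $L_t^4L_x^6$ norms. Statements in \cite{H} are numbered as in its arXiv version.

\section{Preliminaries}

\subsection{Strichartz estimates and local theory}
We assume \eqref{V} throughout this section.

\begin{lemma}[Linear estimates, \cite{BG}, {\cite[Lemmas 2.1 and 2.3]{H}}]
We have $\|e^{-it\cH}\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}$. The homogeneous and inhomogeneous Strichartz estimates hold for all pairs $(q,r)$ with $\frac2q+\frac3r=\frac32$ and $2\leq r\leq6$.
\end{lemma}

The next lemma collects Lemmas 2.11, 2.13, 4.1 and Theorem 1.3 of \cite{H}. The proofs of $(i)$ and $(ii)$ do not depend on the sign $\sigma$.

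\begin{lemma}[Local theory]\label{lem:local}
$(i)$ Both equations are locally well-posed in $H^1$, with a time of existence depending only on $V$ and $\|u_0\|_{H^1}$. In particular, solutions of \eqref{defoc} are global and bounded in $H^1$.\\
$(ii)$ A solution in $L^\infty([0,\infty);H^1)\cap L^4([0,\infty);L^6)$ scatters as $t\to+\infty$.\\
$(iii)$ If $\sigma=1$ and \eqref{below} holds, then $u$ is global, $u(t)$ satisfies \eqref{below} for all $t$, and $\|\cH^{1/2}u(t)\|_{L^2}^2\leq6E[u_0]$.
\end{lemma}

The following result does not require repulsiveness. We use it only in \S5.

\begin{theorem}[Minimal blow-up solution, {\cite[Theorem 1.6]{H}}]\label{thm:min}
If Conjecture \ref{conj} fails for $V$, then $(\textup{NLS}_V)$ has a nonzero global solution $u_c$ which satisfies \eqref{below} and whose orbit is precompact in $H^1$.
\end{theorem}

\subsection{A scattering criterion}
The following argument is of a standard type; compare \cite{LS,T1,DM}.

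\begin{lemma}[Scattering criterion]\label{lem:crit}
Let $\sigma=\pm1$, and let $u$ be a global solution, bounded in $H^1$. Suppose that for every $L>0$,
$$\liminf_{T\to+\infty}\int_{T-L}^T\|u(t)\|_{L^4}^4\,dt=0.$$
Then $u$ scatters as $t\to+\infty$.
\end{lemma}

\begin{proof}
Write $X(I)=L^8(I;L^4)$. For $t\geq T>L$, let
$$F(t)=i\sigma\int_0^{T-L}e^{-i(t-s)\cH}(|u|^2u)(s)\,ds=e^{-i(t-T+L)\cH}u(T-L)-e^{-it\cH}u_0.$$
The second expression is bounded in $L^2$. The first is $O((t-T+L)^{-1/2})$ in $L^\infty$, by the dispersive estimate. Hence $\|F\|_{X([T,\infty))}\lesssim L^{-1/8}$. For the rest of the Duhamel integral, we use $\|e^{-it\cH}\|_{L^{4/3}\to L^4}\lesssim|t|^{-3/4}$ and the Hardy-Littlewood-Sobolev inequality. For $T'>T$, this gives
$$\|u\|_{X([T,T'])}\lesssim\|e^{-it\cH}u_0\|_{X([T,\infty))}+L^{-1/8}+\|u\|_{X([T-L,T])}^3+\|u\|_{X([T,T'])}^3.$$
Note that $e^{-it\cH}u_0\in L_t^{8/3}L_x^4\cap L_t^\infty L_x^4\subset X(\R)$. Choosing first $L$ and then $T$, we make the first three terms as small as we wish. By continuity in $T'$, we get $u\in X([0,\infty))$.

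Now split $[0,\infty)$ into finitely many intervals on which the $X$ norm is small. On each of them, apply Strichartz estimates with
$$\||u|^2u\|_{L_t^{8/5}L_x^{4/3}}\leq\|u\|_X^2\|u\|_{L_t^{8/3}L_x^4}.$$
We obtain $u\in L_t^2L_x^6$. Since $u\in L_t^\infty L_x^6$, Lemma \ref{lem:local} $(ii)$ applies.
\end{proof}

The symmetry $u(t)\mapsto\overline{u(-t)}$ handles negative times, so below we only consider $t\to+\infty$.

\section{Construction of a Counterexample}

\subsection{A variational problem}
For $\omega>0$, define
$$A_\omega[u]=\|\cH^{1/2}u\|_{L^2}^2+\omega\|u\|_{L^2}^2,\qquad\mu(\omega)=\inf_{u\neq0}\frac{A_\omega[u]}{\|u\|_{L^4}^2}.$$
Since $\inf_{\omega>0}A_\omega[u]^4/\omega=\frac{256}{27}\|\cH^{1/2}u\|_{L^2}^6\|u\|_{L^2}^2$, we have
\begin{equation}\label{MEmu}
\inf_{\omega>0}\frac{\mu(\omega)^4}{\omega}=\frac{256}{27\,c_{GN}(V)^2}=32\,\ME.
\end{equation}
We will choose $V$ so that, for $\omega\leq4$, $\mu$ is close to a multiple of
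$$m(\omega)=\begin{cases}\sqrt\omega\coth\sqrt\omega&\text{if }0<\omega\leq4,\\ \sqrt\omega&\text{if }\omega>4.\end{cases}$$

\begin{lemma}\label{lem:gamma}
We have $\gamma>\frac83$, and $m(\omega)^4\geq\gamma\omega$ for all $\omega>0$.
\end{lemma}

\begin{proof}
Comparing Taylor series, $\kappa^{-1}\sinh\kappa\leq e^{\kappa^2/6}$. Thus $\kappa^2/\sinh^2\kappa>1-\kappa^2/3$, and
$$\kappa\coth^2\kappa=\kappa+\frac{\kappa}{\sinh^2\kappa}>\frac1\kappa+\frac{2\kappa}3\geq\sqrt{8/3}.$$
The minimum defining $\gamma$ is attained, so $\gamma>\frac83$. The second claim holds because $\gamma\leq\coth^41<4$.
\end{proof}

\subsection{The potential}
Let $0<\eps<\frac14$. Choose nonnegative functions $V^w\in C_c^\infty((\eps-\eps^3,\eps))$ and $V^b\in C_c^\infty((1-\eps,3))$ such that
$$\int_0^\eps r\Big(2-\frac r\eps\Big)V^w(r)\,dr=1,\qquad V^b\geq5\eps^{-2}\text{ on }[1,2].$$
Set $V(x)=V^b(|x|)-V^w(|x|)$. By Newton's theorem, $\|V_-\|_{\mathcal K}=4\pi\int rV^w\,dr<4\pi$, so \eqref{V} holds. Let $c_\eps=\sqrt{3\pi\eps}$.

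\begin{lemma}[Lower bound]\label{lem:lower}
There is an absolute constant $C$ such that for all $\omega>0$,
$$\mu(\omega)^{-1/2}\leq\big(c_\eps m(\omega)\big)^{-1/2}+C\omega^{-1/8}.$$
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\R^3)$. Write $u=v(r)/r+u^\perp$, where $u^\perp$ has mean zero on every sphere $|x|=r$. The two parts are orthogonal for the form of $\cH$. Put $\tau=v(\eps)$ and $\zeta(x)=\min(\eps^{-1},|x|^{-1})$.

\textbf{(Step 1. The well)} On $[0,\eps]$, write $v=\tau r/\eps+v_1$, so that $v_1(0)=v_1(\eps)=0$. Let $D=\int_0^\eps|v_1'|^2dr$. Then $\int_0^\eps|v'|^2dr=|\tau|^2/\eps+D$ and $|v_1(r)|^2\leq r(1-r/\eps)D$. By the Cauchy-Schwarz inequality,
$$|v(r)|^2\leq r\Big(2-\frac r\eps\Big)\Big(\frac{|\tau|^2}\eps+\frac D2\Big).$$
Therefore $\int_0^\eps(|v'|^2-V^w|v|^2)\,dr\geq D/2$.

Next, let $n(r)=\|ru^\perp(r\,\cdot)\|_{L^2(S^2)}$. The first nonzero eigenvalue of $-\Delta_\theta$ is $2$, so $\|\nabla u^\perp\|_{L^2}^2\geq\int_0^\infty(n'^2+2n^2/s^2)\,ds$. Adding the inequalities
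$$\frac{n(r)^2}r\leq\int_0^rn'^2ds,\qquad\frac{n(r)^2}r=\int_r^\infty\Big(\frac{n^2}{s^2}-\frac{2nn'}s\Big)ds\leq\int_r^\infty\Big(n'^2+\frac{2n^2}{s^2}\Big)ds,$$
we get $n(r)^2\leq\frac r2\|\nabla u^\perp\|_{L^2}^2$. Hence $\int V^w|u^\perp|^2dx\leq\frac12\|\nabla u^\perp\|_{L^2}^2$. Altogether,
\begin{equation}\label{form}
\|\cH^{1/2}u\|_{L^2}^2\geq\tfrac12\|\nabla u^\perp\|_{L^2}^2+2\pi D+4\pi\int_\eps^\infty\big(|v'|^2+V^b|v|^2\big)dr.
\end{equation}
In particular,
\begin{equation}\label{rest}
\|\nabla(u-\tau\zeta)\|_{L^2}^2=\|\nabla u^\perp\|_{L^2}^2+4\pi D+4\pi\int_\eps^\infty|v'|^2dr\leq2\|\cH^{1/2}u\|_{L^2}^2.
\end{equation}

\textbf{(Step 2. The barrier)} We claim that
\begin{equation}\label{trace}
A_\omega[u]\geq4\pi m(\omega)|\tau|^2.
\end{equation}
Let $\kappa=\sqrt\omega$. For $\kappa>2$, this follows from \eqref{form} and $\int_\eps^\infty(|v'|^2+\kappa^2|v|^2)\,dr\geq\kappa|\tau|^2$. For $\kappa\leq2$, let $p(r)=\kappa\coth(\kappa(1+\eps-r))$, which solves $p'=p^2-\kappa^2$. Expanding $\int_\eps^1|v'+pv|^2dr\geq0$, we find
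$$\int_\eps^1\big(|v'|^2+\kappa^2|v|^2\big)dr\geq m(\omega)|\tau|^2-p(1)|v(1)|^2.$$
Here $p(1)\leq\kappa+1/\eps\leq2/\eps$, and
$$\frac2\eps|v(1)|^2\leq\frac2\eps\int_1^2\big(|v|^2+2|v||v'|\big)dr\leq\int_1^2\big(|v'|^2+V^b|v|^2\big)dr.$$
Together with \eqref{form}, this proves \eqref{trace}.

\textbf{(Step 3. The $L^4$ norm)} We have $|u|\leq|\tau|\zeta+f$, where $f=(|u|-|\tau|\zeta)_+$ is bounded by both $|u|$ and $|u-\tau\zeta|$. By the Sobolev inequality and \eqref{rest},
$$\|f\|_{L^4}^4\leq\|u\|_{L^2}\|u-\tau\zeta\|_{L^6}^3\lesssim\omega^{-1/2}A_\omega[u]^2.$$
Since $\|\zeta\|_{L^4}^4=16\pi/(3\eps)$, \eqref{trace} gives $|\tau|^2\|\zeta\|_{L^4}^2\leq A_\omega[u]/(c_\eps m(\omega))$. The triangle inequality completes the proof.
\end{proof}

\begin{proposition}[Asymptotics]\label{prop:asym}
As $\eps\to0$, we have $c_\eps^{-1}\mu(\omega)\to m(\omega)$ for each $\omega\in(0,4)$, and $\liminf c_\eps^{-4}\ME\geq\gamma/32$.
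\end{proposition}

\begin{proof}
By \eqref{MEmu} and the two preceding lemmas,
$$(32\,\ME)^{-1/8}=\sup_{\omega>0}\omega^{1/8}\mu(\omega)^{-1/2}\leq c_\eps^{-1/2}\gamma^{-1/8}+C,$$
which proves the second claim. Lemma \ref{lem:lower} also gives $\liminf c_\eps^{-1}\mu(\omega)\geq m(\omega)$.

For the upper bound, let $\kappa=\sqrt\omega$ and take $u=v(r)/r$ with
$$v=\frac r\eps\ \text{ on }[0,\eps],\qquad v=\frac{\sinh(\kappa(1-\eps-r))}{\sinh(\kappa(1-2\eps))}\ \text{ on }[\eps,1-\eps],$$
and $v=0$ elsewhere. On the support of $V^w$, we have $r^2/\eps\geq(1-2\eps^2)\,r(2-r/\eps)$. Hence $\int_0^\eps(v'^2-V^wv^2)\,dr\leq2\eps$, and
$$A_\omega[u]\leq4\pi\Big(2\eps+\frac{\omega\eps}3+\kappa\coth(\kappa(1-2\eps))\Big)\to4\pi m(\omega).$$
By dominated convergence, $\eps\|u\|_{L^4}^4=4\pi\int_0^\infty v(\eps s)^4s^{-2}ds\to16\pi/3$. Thus $\limsup c_\eps^{-1}\mu(\omega)\leq m(\omega)$.
\end{proof}

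\subsection{Proof of Theorem \ref{thm:false}}
As $\omega\to0$,
$$m(\omega)=1+\frac\omega3-\frac{\omega^2}{45}+\cdots,\qquad m(\omega)^2=1+\frac{2\omega}3+\frac{\omega^2}{15}+\cdots.$$
Since $\vartheta\gamma>\frac83$, we may fix $\omega_0\in(0,1)$ such that $m^2$ is strictly increasing and strictly convex on $(0,\omega_0]$, and
\begin{equation}\label{omega0}
8m(\omega_0)^3m'(\omega_0)<\vartheta\gamma.
\end{equation}
Let $\omega_1=\omega_0/2$. In what follows, $\eps$ is sufficiently small.

\textbf{(Step 1. A standing wave)} Let $\mu_0>0$ be the value of $\mu(\omega_0)$ for the zero potential. Proposition \ref{prop:asym} gives $0<\mu(\omega_0)<\mu_0$. Take a minimizing sequence $u_n$ for $\mu(\omega_0)$ with $\|u_n\|_{L^4}=1$ and $u_n\rightharpoonup\phi$ in $H^1$, and let $\ell=\|\phi\|_{L^4}^4$. By Rellich's theorem, $\int V|u_n-\phi|^2dx\to0$. By the Brezis-Lieb lemma \cite{BL}, $\|u_n-\phi\|_{L^4}^4\to1-\ell$. Hence
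$$\mu(\omega_0)\geq\mu(\omega_0)\ell^{1/2}+\mu_0(1-\ell)^{1/2}.$$
This forces $\ell=1$, so $\phi$ is a minimizer. Normalize it by $\|\phi\|_{L^4}^2=\mu(\omega_0)$. Then $\cH\phi+\omega_0\phi=|\phi|^2\phi$, and $e^{i\omega_0t}\phi$ solves $(\textup{NLS}_V)$. Moreover,
\begin{equation}\label{nehari}
A_{\omega_0}[\phi]=\|\phi\|_{L^4}^4=\mu(\omega_0)^2,\qquad E[\phi]=\tfrac14\mu(\omega_0)^2-\tfrac{\omega_0}2M[\phi].
\end{equation}

\textbf{(Step 2. $\phi$ is below the threshold)} Using $\phi$ as a test function, we get
$$\mu(\omega)\leq\mu(\omega_0)+(\omega-\omega_0)\frac{M[\phi]}{\mu(\omega_0)},\qquad\omega>0.$$
Divide by $c_\eps$ and let $\eps\to0$. Then let $\omega\to\omega_0$ from either side. It follows that
\begin{equation}\label{mass}
c_\eps^{-2}M[\phi]\to m(\omega_0)m'(\omega_0).
\end{equation}
By \eqref{omega0} and Proposition \ref{prop:asym}, we conclude that $M[\phi]\mu(\omega_0)^2<4\vartheta\,\ME$. Therefore, by \eqref{nehari},
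$$M[\phi]E[\phi]<\vartheta\,\ME,\qquad M[\phi]\|\cH^{1/2}\phi\|_{L^2}^2<4\ME<\alpha^2.$$

\textbf{(Step 3. An open set of non-scattering solutions)} Let $\mathcal U$ be the set of $u_0\in H^1$ that satisfy the first two inequalities of Theorem \ref{thm:false} and
$$E[u_0]+\tfrac{\omega_1}2M[u_0]<\tfrac14\mu(\omega_1)^2,\qquad\|u_0\|_{L^4}^2>\mu(\omega_1).$$
This set is open. By \eqref{nehari}, \eqref{mass} and strict convexity,
$$4c_\eps^{-2}\Big(E[\phi]+\frac{\omega_1}2M[\phi]\Big)\to m(\omega_0)^2+(\omega_1-\omega_0)(m^2)'(\omega_0)<m(\omega_1)^2.$$
Also $m(\omega_0)>m(\omega_1)$. So $\phi\in\mathcal U$, by Proposition \ref{prop:asym}.

Let $u_0\in\mathcal U$. The solution is global by Lemma \ref{lem:local} $(iii)$. If $\|u(t)\|_{L^4}^2=\mu(\omega_1)$ at some time, then
$$E[u_0]+\tfrac{\omega_1}2M[u_0]=\tfrac12A_{\omega_1}[u(t)]-\tfrac14\|u(t)\|_{L^4}^4\geq\tfrac14\mu(\omega_1)^2,$$
a contradiction. By continuity, $\|u(t)\|_{L^4}^2>\mu(\omega_1)>0$ for all $t$. A scattering solution tends to zero in $L^4$, by the dispersive estimate and density. Hence $u$ does not scatter in either time direction.\qed

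\section{A Virial Identity Adapted to the Potential}

Let $W\in C_c^\infty(\R^3)$ be radial and nonnegative, and let
$$\Lambda=\int_0^\infty rW(r)\,dr\leq\frac{\|W\|_{\mathcal K}}{4\pi}.$$
Let $\psi$ solve $\psi''=W\psi$ on $[0,\infty)$, with $\psi=1$ for large $r$. Then $\psi$ is positive, convex and nonincreasing. The function $q=-\psi'/\psi$ satisfies
\begin{equation}\label{q}
q'=q^2-W,\qquad0\leq q(r)\leq\int_r^\infty W\,ds\leq\frac\Lambda r,\qquad1\leq\psi\leq e^\Lambda.
\end{equation}
The last bound follows from $\log\psi(r)=\int_r^\infty q\,ds$.

Let $b\in C^1([0,\infty))\cap C^\infty((0,\infty))$ be nonnegative and constant for large $r$, with $b''=O(r^{-1/2})$ and $b'''=O(r^{-3/2})$ near $0$. Define
$$a=\frac b{\psi^2},\qquad\beta=b'+2qb,\qquad k=b''+2qb',$$
and
$$Z(t)=2\Im\int_{\R^3}a(|x|)\,\bar u\,\partial_ru\,dx.$$
Note that $|Z|\leq2\|b\|_{L^\infty}\|u\|_{L^2}\|\nabla u\|_{L^2}$.

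\begin{proposition}[Virial identity]\label{prop:virial}
Let $V\in C_c^\infty(\R^3)$ and $\sigma=\pm1$. Let $u$ be a smooth solution that is Schwartz in $x$. Put $v=ru$ and $w=v/\psi$. Then
\begin{equation}\label{virial}
\begin{aligned}
Z'={}&\iint\Big(4\beta|w_r|^2-k'|w|^2+\frac{4a}{r^3}|\nabla_\theta v|^2-2a\,\partial_r(V-W)|v|^2\Big)\\
&-\sigma\iint\Big(\beta+\frac{2b}r\Big)|u|^2|w|^2+8\pi a(0)|u(t,0)|^2.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We have $v_t=iG$, where $G=v_{rr}+r^{-2}\Delta_\theta v-Vv+\sigma r^{-2}|v|^2v$, and $Z=2\Im\iint a\bar vv_r$. Hence
$$Z'=-2\Re\iint G\,(2a\bar v_r+a'\bar v).$$
We integrate by parts in each of the four terms of $G$. Since $v=O(r)$ and $\nabla_\theta v=O(r^2)$, the only boundary term comes from $v_r(0,\theta)=u(t,0)$. This gives the classical identity
\begin{align*}
Z'={}&\iint\Big(4a'|v_r|^2-a'''|v|^2+\frac{4a}{r^3}|\nabla_\theta v|^2-2a\,\partial_rV|v|^2\Big)\\
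&-\sigma\iint\Big(a'+\frac{2a}r\Big)|u|^2|v|^2+8\pi a(0)|u(t,0)|^2.
\end{align*}
Since $a'=\beta\psi^{-2}$, the second line agrees with that of \eqref{virial}. Using $\psi w_r=v_r+qv$, we get
$$\iint4\beta|w_r|^2=\iint\Big(4a'|v_r|^2+\big(4q^2a'-4(qa')'\big)|v|^2\Big).$$
Let $h=a'-2qa=b'\psi^{-2}$. Then $k=\psi^2h'$, and by \eqref{q},
\begin{align*}
\psi^{-2}k'=h''-2qh'&=a'''-4qa''+4(q^2-q')a'+2(q^2-q')'a\\
&=a'''+2aW'+4q^2a'-4(qa')'.
\end{align*}
Therefore
$$\iint\big(4\beta|w_r|^2-k'|w|^2\big)=\iint\big(4a'|v_r|^2-a'''|v|^2-2aW'|v|^2\big),$$
and \eqref{virial} follows.
\end{proof}

\section{Extinction of a Minimal Blow-up Solution}

In this section, $V=V_1+V_2$ is as in Theorem \ref{thm:sharp}. Define
$$K[u]=4\|\nabla u\|_{L^2}^2-3\|u\|_{L^4}^4+2\int_{\R^3}V_2\big(3|u|^2+2\Re(\bar u\,x\cdot\nabla u)\big)dx.$$
Since $(|x|V_2)^3\leq V_2^{3/2}$, we have $|x|V_2\in L^3$, and $K$ is continuous on $H^1$.

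\begin{lemma}[Coercivity]\label{lem:coer}
If $u\neq0$, $M[u]E[u]<\ME$ and $\|u\|_{L^2}\|\nabla u\|_{L^2}\leq\alpha$, then $K[u]>0$.
\end{lemma}

\begin{proof}
Define $y\in(0,1]$ and $s\geq0$ by
$$\alpha^2y^2=M[u]\|\nabla u\|_{L^2}^2,\qquad\alpha^2s^2=M[u]\int V_2|u|^2dx.$$
The free Gagliardo-Nirenberg inequality reads $M[u]\|u\|_{L^4}^4\leq\frac43\alpha^2y^3$. Since $V_1\geq0$, the energy condition implies $\frac12(y^2+s^2)-\frac13y^3<\frac16$. That is,
$$s^2<\tfrac13(1-y)^2(1+2y)\leq(1-y)^2.$$
Hence $\delta=1-y-s\in(0,1)$. The bound $|x|^2V_2\leq1$ gives
$$\int|x|V_2|u||\nabla u|\,dx\leq\Big(\int V_2|u|^2dx\Big)^{1/2}\|\nabla u\|_{L^2}.$$
Consequently,
\begin{align*}
\frac{M[u]K[u]}{2\alpha^2}&\geq2y^2(1-y)+3s^2-2ys=2y^2\delta+(3-2y)s^2-2ys\delta\\
&\geq(s-y\delta)^2+y^2\delta(2-\delta)>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix a smooth nondecreasing function $b_1$ that equals $r$ on $[0,1]$ and is constant on $[2,\infty)$. Let $Z_R$ be the functional of \S4 with $W=0$ and $a=b=Rb_1(r/R)$. We claim that every solution satisfying \eqref{below} obeys
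\begin{equation}\label{local}
Z_R(T)-Z_R(0)\geq\int_0^T\Big(K[u(t)]-C\int_{|x|\geq R}\Big(|\nabla u|^2+|u|^4+\frac{|u|^2}{|x|^2}\Big)dx\Big)dt,
\end{equation}
with an absolute constant $C$.

First let $V_1$, $V_2$ and $u$ be smooth, as in Lemma \ref{lem:approx}. In \eqref{virial}, the term with $V_1$ is nonnegative, and we drop it. We write the term with $V_2$ as $2\iint V_2\,\partial_r(a|v|^2)$. With $a$ replaced by $r$, the resulting expression equals $K[u]$. The two integrands coincide for $r\leq R$. For $r\geq R$, both are $O(r^2|\nabla u|^2+r^2|u|^4+|u|^2)$, because $V_2\leq r^{-2}$. This proves \eqref{local} in the smooth case. For the approximations of Lemma \ref{lem:approx}, we have $|x|^3|V_{2,n}-V_2|^3\leq|V_{2,n}-V_2|^{3/2}$, so $|x|V_{2,n}\to|x|V_2$ in $L^3$. Thus \eqref{local} passes to the limit by dominated convergence in $t$.

Suppose that the conjecture fails for $V$, and let $u_c$ be given by Theorem \ref{thm:min}. The closure of its orbit is compact, and Lemma \ref{lem:coer} applies to each of its elements. Hence $K[u_c(t)]\geq2c_0$ for all $t$, for some $c_0>0$. By compactness, we can choose $R$ so that the error term in \eqref{local} is at most $c_0$ for all $t$. Then
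$$c_0T\leq Z_R(T)-Z_R(0)\lesssim R\alpha$$
for all $T>0$, which is impossible.
\end{proof}

\section{Scattering for Radial Potentials}

\subsection{The defocusing equation}
We prove Theorem \ref{thm:radial} $(i)$. First let $V_1$, $V_2$ and $u$ be smooth. Apply Proposition \ref{prop:virial} with $\sigma=-1$, $W=V_2$ and $b=1$. Then $k=0$, $\beta=2q\geq0$ and $\partial_r(V-W)\leq0$, so every term in \eqref{virial} is nonnegative. In particular,
$$Z'\geq\iint\frac2r|u|^2|w|^2\geq2e^{-2\Lambda}\int_{\R^3}\frac{|u|^4}{|x|}dx.$$
Since $|Z|\leq2(2M[u_0]E_d[u_0])^{1/2}$, this proves \eqref{LS}. The general case follows from Lemma \ref{lem:approx} and Fatou's lemma.

Now fix $L>0$, and let $R_j=j\log j$ for $j\geq2$. By \eqref{LS},
$$\sum_j\frac1{R_j}\int_{(j-1)L}^{jL}\int_{|x|\leq R_j}|u|^4dx\,dt<\infty.$$
Since $\sum R_j^{-1}=\infty$, the double integrals tend to zero along a subsequence. For the exterior region, we use $\frac d{dt}\int\varphi|u|^2dx=2\Im\int\bar u\,\nabla\varphi\cdot\nabla u\,dx$ with a cutoff $\varphi$ at scale $R_j$. This gives
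$$\sup_{0\leq t\leq jL}\int_{|x|\geq R_j}|u(t)|^2dx\leq\int_{|x|\geq R_j/2}|u_0|^2dx+\frac{CjL}{R_j}\to0.$$
By interpolation with $L^6$, the exterior $L^4$ norm also tends to zero. Thus Lemma \ref{lem:crit} applies.\qed

\subsection{The focusing equation}
We prove Theorem \ref{thm:radial} $(ii)$. The sharp Sobolev constant in $\R^3$ is less than one, so $c_{GN}\leq1$ and $\alpha\geq\frac43$. Since $M[u_0]E[u_0]\leq\frac2{25}$, the data satisfy \eqref{below}. By Lemma \ref{lem:local} $(iii)$, $u$ is global and $\|u\|_{L^2}^2\|\nabla u\|_{L^2}^2\leq\frac{12}{25}$. The radial approximations of Lemma \ref{lem:approx} satisfy the same bound with $\frac12$ in place of $\frac{12}{25}$, for large $n$. Hence all these solutions obey
\begin{equation}\label{strauss}
r^2|u|^2=|v|^2\leq\|v\|_{L^2(dr)}\|v_r\|_{L^2(dr)}=\frac{\|u\|_{L^2}\|\nabla u\|_{L^2}}{4\pi}\leq\frac1{17}.
\end{equation}
In the first two steps, $V$ and $u$ are smooth, and we take $W=V$.

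\textbf{(Step 1. The nonlinear term)} We claim that if $b'\geq0$, then
\begin{equation}\label{nonlin}
\iint\Big(\beta+\frac{2b}r\Big)|u|^2|w|^2\leq\iint4\beta|w_r|^2+\iint\Big(\Big(2b'+\frac{3b}r\Big)|u|^2+\frac{rb}8|u|^4\Big)|w|^2.
\end{equation}
The difficulty is the part $2qb$ of $\beta$, since $q$ is large near a barrier. Let
$$\chi=\frac{rq}{1+rq}\in[0,1),\qquad N=|u|^2|w|^2=\frac{\psi^2|w|^4}{r^2}.$$
Then $q(1-\chi)=\chi/r$. Since $q'\leq q^2$, we also have $\chi'\leq\chi/r$. Using $2q\psi^2=-(\psi^2)'$ and integrating by parts,
\begin{align*}
\iint2qbN&=\iint\frac{2\chi b}rN+\iint\psi^2\,\partial_r\Big(\frac{\chi b|w|^4}{r^2}\Big)\\
&\leq\iint\chi\Big(b'+\frac br\Big)N+\iint4\chi b|u|^2|w||w_r|.
\end{align*}
Finally, $\chi^2\leq rq/4$, so
$$4\chi b|u|^2|w||w_r|\leq8qb|w_r|^2+\frac{rb}8|u|^4|w|^2.$$
Since $8qb\leq4\beta$, this proves \eqref{nonlin}.

\textbf{(Step 2. Choice of $b$)} Let
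$$g(r)=\psi(r)^2\int_0^rs^{-1/2}\psi(s)^{-2}ds.$$
Then $g'+2qg=r^{-1/2}$. Since $\psi$ is nonincreasing, $0\leq g\leq2r^{1/2}$. Fix a smooth cutoff $0\leq\eta\leq1$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $R>0$, put $\eta_R=\eta(\cdot/R)$ and $b(r)=\int_0^r\eta_Rg\,ds$. Then
$$0\leq b'\leq2r^{1/2},\qquad b\leq\tfrac43\min(r,2R)^{3/2},\qquad k=\eta_Rr^{-1/2}+\eta_R'g.$$
So $-k'=\frac12r^{-3/2}$ for $r\leq R$, and by \eqref{q}, $|k'|\lesssim(1+\Lambda)R^{-3/2}$ for $r\geq R$. By \eqref{strauss},
$$\Big(2b'+\frac{3b}r\Big)|u|^2+\frac{rb}8|u|^4\leq\Big(\frac8{17}+\frac1{6\cdot17^2}\Big)r^{-3/2}\leq\frac{19}{40}r^{-3/2}.$$
Combining this with \eqref{virial}, \eqref{nonlin} and $e^{-\Lambda}|v|\leq|w|\leq|v|$, we obtain
$$Z'\geq\frac{e^{-2\Lambda}}{40}\int_{|x|\leq R}\frac{|u|^2}{|x|^{3/2}}dx-C(1+\Lambda)R^{-3/2}M[u_0].$$
Since $|Z|\lesssim R^{3/2}$, it follows that
\begin{equation}\label{avg}
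\frac1T\int_0^T\int_{|x|\leq R}\frac{|u|^2}{|x|^{3/2}}dx\,dt\leq C_1\Big(\frac{R^{3/2}}T+R^{-3/2}\Big),
\end{equation}
where $C_1$ depends only on upper bounds for $\Lambda$ and $M[u_0]$.

\textbf{(Step 3. Scattering)} By Lemma \ref{lem:approx}, \eqref{avg} holds for the original $V$ and $u$. Taking $R=T^{1/3}$, we see that for each fixed $R_0$, the average of $\|u\|_{L^2(|x|\leq R_0)}$ over $[0,T]$ tends to zero as $T\to\infty$. By \eqref{strauss},
$$\|u\|_{L^4}^4\leq\|u\|_{L^2(|x|\leq R_0)}\|u\|_{L^6}^3+R_0^{-2}M[u_0].$$
Hence $\frac1T\int_0^T\|u\|_{L^4}^4dt\to0$, and Lemma \ref{lem:crit} applies.\qed

\appendix

\section{Approximation by Smooth Solutions}

\begin{lemma}[Approximation]\label{lem:approx}
Let $V=V_1+V_2$ satisfy \eqref{V}, with $V_1$ repulsive and $V_2\geq0$.\\
$(i)$ There are nonnegative $V_{j,n}\in C_c^\infty(\R^3)$ with $V_{j,n}\to V_j$ in $L^{3/2}$, such that $V_{1,n}$ is repulsive, and is zero if $V_1=0$. If $V_2\leq|x|^{-2}$, then $V_{2,n}\leq|x|^{-2}$. If $V_2$ is radial, then so is $V_{2,n}$, and $\int rV_{2,n}\,dr\leq\int rV_2\,dr$.\\
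$(ii)$ Let $u$ be a solution, and assume \eqref{below} if $\sigma=1$. Take Schwartz functions $u_{0,n}\to u_0$ in $H^1$, radial if $u_0$ is. For large $n$, the solutions $u_n$ with potential $V_n=V_{1,n}+V_{2,n}$ and data $u_{0,n}$ are global, smooth, Schwartz in $x$, and uniformly bounded in $H^1$. Moreover, $u_n(t)\to u(t)$ in $H^1$ for every $t$.
\end{lemma}

\begin{proof}
$(i)$ Replace $V_j$ by $\min(V_j,n)$ on $\{1/n<|x|<n\}$, and by $0$ on $\{|x|\geq n\}$. On $\{|x|\leq1/n\}$, replace $V_1$ by $n$ (unless $V_1=0$) and $V_2$ by $0$. These truncations converge in $L^{3/2}$. Now average the maps $f\mapsto\lambda^2f(\lambda O\,\cdot)$ against a smooth probability density on $(0,\infty)\times SO(3)$, supported in a shrinking neighborhood of the identity. The maps are isometries of $L^{3/2}$ and preserve all the listed properties. The averages are constant near the origin. They are smooth elsewhere, because the group acts transitively on $\R^3\setminus\{0\}$.

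$(ii)$ The mass and the energy of $u_{0,n}$ converge to those of $u_0$. When $\sigma=1$, the conditions \eqref{below} hold for large $n$, since $\alpha$ is the same for all nonnegative potentials. So Lemma \ref{lem:local} gives global solutions with a uniform $H^1$ bound. They are smooth and Schwartz by the standard persistence of regularity and decay.

On an interval $I=[t_0,t_1]$, Strichartz estimates for $\cH$, with the source in $L_t^2L_x^{6/5}$, give
$$\|u_n-u\|_{L_I^\infty L^2}\lesssim\|u_n(t_0)-u(t_0)\|_{L^2}+|I|^{1/2}\big(\|V_n-V\|_{L^{3/2}}+\|u_n-u\|_{L_I^\infty L^2}\big).$$
Iterating over short intervals, we get $u_n(t)\to u(t)$ in $L^2$, and hence in $L^4$ and weakly in $H^1$. Conservation of energy and $V_n\to V$ in $L^{3/2}$ then give $\|\cH^{1/2}u_n(t)\|_{L^2}\to\|\cH^{1/2}u(t)\|_{L^2}$. So the convergence is strong in $H^1$.
\end{proof}

\end{document}
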